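# An information matrix for change-plane regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood of a change-plane model is a step function of the plane, so there is no Fisher information to say how accurately a coefficient can be estimated. We show that its role is played by the unique solution of
$$J=\sum_{i=1}^n \frac{x_ix_i'}{(x_i'J^{-1}x_i)^{1/2}},$$
where $x_1,\dots,x_n\in\mathbb R^p$ are the change-plane covariates. For every design satisfying a leverage condition and every contrast $a$, the optimal error is within a factor of order $\sqrt{\log(2p)}$ of $(a'J^{-1}a)^{1/2}$. The lower bound is a finite-sample information inequality. The upper bound is attained in polynomial time and comes with valid Wald intervals. The errors may be heteroscedastic, and $p$ may grow polynomially with $n$.

**Keywords:** change-plane; growing dimension; information inequality; Lewis weights; non-regular model.

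## 1. Introduction

In a change-plane model, an unknown hyperplane divides the population into two groups with different regression functions. Such models are used to find patients who respond differently to a treatment or a vaccine (Fan, Song and Lu, 2017; Huang, Cho and Fong, 2021). The coefficients of the plane say which characteristics define the groups, so one wants a confidence interval for each of them.

In a regular model, the Fisher information gives the best attainable precision for every contrast under every design. Two obstacles stand in the way of such a theory here. The likelihood is discontinuous, so the Fisher information does not exist. The least squares criterion is also piecewise constant, and its exact minimization becomes impractical as the dimension grows.

Fixed dimension is well studied. For a scalar threshold, Chan (1993) obtained the $n$-rate and a compound Poisson limit, and Yu (2012) proved that Bayes estimators are locally asymptotically minimax. For planes, least squares asymptotics were developed by Yu and Fan (2021) and Kang et al. (2022), and by Lee et al. (2021) for a diminishing jump. Smoothing the criterion gives normal limits (Seo and Linton, 2007), at a rate within a logarithm of $n$ (Mukherjee et al., 2023). Ohnishi and Li (2026) give a Bayesian treatment of the smoothed model. Kang et al. (2022) is our starting point. They derive the limit laws of two midpoint estimators, justify a parametric bootstrap, and list efficient computation, heteroscedastic data and curved boundaries among the open directions.

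For growing dimension, Mukherjee, Banerjee and Ritov (2022) found the minimax rate for the whole plane, which is $p/n$ up to a logarithm. A global rate does not give the precision of a particular contrast, nor an interval for it. For general non-regular models, Lin, Martin and Yang (2019) bound the risk through a directional Hellinger information, which is not a matrix. That bound compares two parameter values, and two-point bounds can be too small here by a factor of nearly $\sqrt p$ (Example 6.2).

We show that change-plane regression does have an information matrix. With $J$ as above, put $\sigma(a)=(a'J^{-1}a)^{1/2}$. We prove three results.

1. No estimator of the contrast $a$ has error of smaller order than $\sigma(a)/\sqrt{\log(2p)}$, even when all nuisance parameters are known (Theorem 4.1).
2. One polynomial-time estimator has error of order at most $\sigma(a)\sqrt{\log(2p)}$ for each contrast, with the nuisance parameters unknown (Theorem 4.3).
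3. When its tuning parameter diverges, this estimator is asymptotically normal and has a consistent sandwich variance (Theorem 5.1).

To our knowledge, no earlier work determines the optimal precision contrast by contrast for general designs in growing dimension. The two bounds differ by a factor of order $\log(2p)$, which we do not close.

Several ingredients are borrowed. The numbers $(x_i'J^{-1}x_i)^{1/2}$ are the $\ell_1$ weights of Lewis (1978), known in computer science as sampling probabilities for $\ell_1$ regression (Cohen and Peng, 2015; Chen and Dereziński, 2021). Shrinking bands around a current estimate appear in Balcan, Broder and Zhang (2007), Lan, Banerjee and Michailidis (2009) and Yan and Zhang (2017). A linear correction inside a band was used by Korostelev and Tsybakov (1993) to estimate areas. The lower bound follows the integration by parts behind the van Trees inequality (Gill and Levit, 1995). Its new element is a random vector field, modelled on an interior-point barrier, that is tangent to every discontinuity of the likelihood and has divergence bounded in $L^2$ in all dimensions.

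Section 2 gives the model and Section 3 the estimator. The two bounds are in Section 4, and inference is treated in Section 5. Examples and a discussion follow in Sections 6 and 7. The Appendix proves two supporting propositions.

## 2. Data and model

We normalize the plane so that one continuous covariate $U$ has coefficient one. The other change-plane covariates, including any intercept, are non-zero vectors $x_1,\dots,x_n$ spanning $\mathbb R^p$. They are fixed, or conditioned upon. We observe $(Y_i,Z_i,U_i)$, where $Z_i\in\mathbb R^d$ and
$$Y_i=\beta_0'Z_i\,1\{U_i\le g_i\}+\delta_0'Z_i\,1\{U_i>g_i\}+\epsilon_i,\qquad g_i=x_i'\phi_0+r_i. \tag{1}$$
The triples $(U_i,Z_i,\epsilon_i)$ are independent, but need not be identically distributed. The change-plane model has $r_i=0$. We allow small deterministic $r_i$ in order to treat curved boundaries as well.

For $w\in(0,\infty)^n$, let $J(w)=\sum_ix_ix_i'/w_i$ and $\Lambda_i(w)=\{x_i'J(w)^{-1}x_i\}^{1/2}$. The following lemma is known (Lewis, 1978; Cohen and Peng, 2015).

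**Lemma 2.1.** *The map $\Lambda$ is a contraction with constant $1/2$ for the metric $\max_i|\log(w_i/\tilde w_i)|$, and has a unique fixed point $w$. With $J=J(w)$ and $v_i=J^{-1/2}x_i/w_i$,*
$$\|v_i\|=1,\qquad \sum_iw_iv_iv_i'=I,\qquad \sum_iw_i=p,\qquad w_i\le1. \tag{2}$$

*Proof.* If $w$ and $\tilde w$ agree within a factor $L$, then so do $J(w)$ and $J(\tilde w)$ in the semidefinite order. Hence $\Lambda(w)$ and $\Lambda(\tilde w)$ agree within $\sqrt L$, and Banach's fixed point theorem applies. The first two identities in (2) follow from the definitions, and they imply the remaining two statements. ∎

From now on $w$, $J$ and $v_i$ have this meaning, and $\sigma(a)=(a'J^{-1}a)^{1/2}$. Note that $\sigma(x_i)=w_i$.

In the following conditions $B\ge1$ is a known constant. Everything else may depend on $n$.

- **C1.** $E(e^{\lambda\epsilon_i}\mid U_i,Z_i)\le e^{B\lambda^2}$ for all real $\lambda$, and $|(\beta_0-\delta_0)'Z_i|\ge1/B$ almost surely.
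- **C2.** For a known $h\in(0,1]$, both $|g_i|$ and $|x_i'\phi_0|$ are at most $h/2$. On $[-h,h]$, $U_i$ has a density $f_i\le B$ satisfying $f_i(u)\le f_i(v)e^{B|u-v|/h}$.
- **C3.** $\sum_if_i(0)x_ix_i'/w_i\succeq J/B$.
- **C4.** $\|Z_i\|^2\le Bd$. The averages over $i$ of $E[Z_iZ_i'1\{U_i\le-h/2\}]$ and of $E[Z_iZ_i'1\{U_i>h/2\}]$ are both $\succeq I/B$.
- **C5.** $pd\log^2n=o(n)$ and $(\log n)^9\sum_iw_i^3=o(h^3)$.
- **C5′.** $pd\log^2n=o(n)$, $(\log n)^3\max_iw_i=o(h)$, and every $f_i$ equals one on $[-h,h]$.

Condition C1 asks for a non-vanishing jump and conditionally centred sub-Gaussian errors. The error law may depend arbitrarily on $i$, $U_i$ and $Z_i$, so binary outcomes are covered.

Condition C2 says that the boundary lies inside the range of $U$. The densities are unknown and may depend on $x_i$ in any manner. If $x_i'\phi_0$ is unbounded, one can first subtract from $U_i$ a rough fit obtained from independent data. Condition C3 is automatic when $f_i(0)\ge1/B$, and C4 identifies the regression coefficients.

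Conditions C5 and C5′ are alternative leverage conditions. For balanced designs with $d$ and $h$ fixed, C5 allows $p=o(n^{2/3}/\log^3n)$. Condition C5′ covers a uniform $U$ and allows $p=o(n/\log^3n)$. Either one implies
$$(\log n)^3\max_iw_i=o(h). \tag{3}$$

The letters $c$ and $C$ denote positive constants that depend only on $B$ and may change from line to line.

## 3. Estimation

The estimator has a tuning parameter $k\ge1$. Put
$$\eta=\frac1{2B},\qquad \rho=1-\frac{e^{-B}}{4B^3},\qquad K_t=k\rho^{-t/2}.$$
Let $T$ be the least integer with $\rho^{-T/2}\ge n$, so that $T=O(\log n)$. Assign the observations independently at random to disjoint sets $I_0,I_*,I_1,\dots,I_T$, with probabilities $q_0=q_*=1/4$ and $q_t=1/(4t^2)$. Observations left over are not used.

**Step 1: labels.** Let $\tilde\beta$ and $\tilde\delta$ be the least squares coefficients of $Y$ on $Z$ in the parts of $I_0$ where $U_i\le-h/2$ and $U_i>h/2$, respectively. For $i\notin I_0$ put
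$$D_i=\frac{Y_i-\tilde\delta'Z_i}{(\tilde\beta-\tilde\delta)'Z_i}.$$
This is a noisy version of $1\{U_i\le g_i\}$.

**Step 2: localization.** Writing $\bar m$ for the point of $[-h,h]$ nearest to $m$, define
$$\psi_i(m,K)=(D_i-1\{U_i\le m\})\,1\{|U_i-m|\le Kw_i,\ |U_i|\le h\}-(m-\bar m).$$
Start from $\phi^{(T)}=0$, and for $t=T,\dots,1$ set
$$\phi^{(t-1)}=\phi^{(t)}+\frac{\eta}{q_t}J^{-1}\sum_{i\in I_t}\frac{x_i}{w_i}\,\psi_i(x_i'\phi^{(t)},K_t). \tag{4}$$

**Step 3: weighted least squares.** Let $m_i=x_i'\phi^{(0)}$ and
$$S=\{i\in I_*:|U_i-m_i|\le4kw_i,\ |U_i|\le h\},\qquad \tilde Y_i=m_i+8kw_i(D_i-\tfrac12).$$
With $\Gamma=\sum_{i\in S}x_ix_i'/w_i^2$, define
$$\hat\phi=\Gamma^{-1}\sum_{i\in S}\frac{x_i\tilde Y_i}{w_i^2},\qquad 
\hat V=\Gamma^{-1}\Big\{\sum_{i\in S}\frac{x_ix_i'(\tilde Y_i-x_i'\hat\phi)^2}{w_i^4}\Big\}\Gamma^{-1}.$$
Any undefined quantity is set to zero. The reason for this step is that $U_i$ is nearly uniform in its narrow band. If the band contains $g_i$, then $\tilde Y_i$ is nearly unbiased for $g_i$.

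The three steps take $O(np^2+nd^2)$ operations. Their analysis uses only $\sum_iw_iv_iv_i'=I$, $\|v_i\|\le C$ and $\sum_iw_i\le Cp$, so weights that are correct within a factor of two suffice. If the design has an intercept, such weights are reached by $O(\log\log n)$ iterations of $\Lambda$ from $(1,\dots,1)$, each costing $O(np^2)$.

## 4. Information bound and rates of convergence

We begin with the lower bound, which needs none of C1–C5. Fix $\beta_0$, $\delta_0$ and the laws of the triples $(U_i,Z_i,\epsilon_i)$. Let $P_\phi$ be the law of the data when $g_i=x_i'\phi$.

**Theorem 4.1 (information inequality).** *Let $L=\sqrt{\log(2n)}$ and suppose $2L\max_iw_i\le1$. Suppose that $U_i$ has a density bounded by $B$ on*
$$W_i=\{u:|u-x_i'\phi_0|\le Lw_i/B\},$$
*and let $\mathcal N=\{\phi:x_i'\phi\in W_i\text{ for all }i\}$. Then, for every $a\ne0$ and every estimator $\hat\theta$,*
$$\sup_{\phi\in\mathcal N}P_\phi\left\{|\hat\theta-a'\phi|\ge\frac{\sigma(a)}{2000B\sqrt{\log(2p)}}\right\}\ge0.9 .$$

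Taking $\hat\theta$ to be the midpoint of a confidence interval gives a lower bound of the same order on its length. The bound is local. If C1–C4 and C5 or C5′ hold with $|x_i'\phi_0|\le h/4$, then for large $n$ the theorem applies and $\mathcal N$ lies inside the model.

*Proof.* Multiplying $U_i$ and $\phi$ by $B$, we may assume $B=1$. Put
$$\tau=\frac1{20\sqrt{\log(2p)}}<0.061,\qquad \alpha=\frac{J^{-1/2}a}{\sigma(a)},$$
so that $\|\alpha\|=1$. Take the prior $\phi=\phi_0+\tau J^{-1/2}y$, where $y$ has the standard normal density $\pi$ on $\mathbb R^p$. Then
$$x_i'(\phi-\phi_0)=\tau w_iv_i'y,\qquad a'(\phi-\phi_0)=\tau\sigma(a)\alpha'y,$$
and $P(\phi\notin\mathcal N)\le2n\,e^{-L^2/(2\tau^2)}<0.01$.

We first reduce to uniform variables. Let $V_1,\dots,V_n$ be independent and uniform on $[-1/2,1/2]$. If $x_i'\phi_0+V_i\in W_i$, accept this point as $U_i$ with probability equal to the density of $U_i$ there. In all other cases draw $U_i$ from its conditional law outside $W_i$. Then draw $(Z_i,\epsilon_i)$ given $U_i$. This produces the correct law. Let $\Omega$ collect these variables and any randomization used by $\hat\theta$. It is independent of $y$.

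For $\phi\in\mathcal N$, the indicator $1\{U_i\le x_i'\phi\}$ equals $1\{V_i\le\tau w_iv_i'y\}$ after acceptance, and $1\{U_i\le x_i'\phi_0\}$ otherwise. Use these two expressions to generate the responses for every $y$. Let $\vartheta(y,\Omega)$ be the resulting value of $(\hat\theta-a'\phi_0)/\{\tau\sigma(a)\}$. It suffices to prove
$$P(|\alpha'y-\vartheta|<0.01)\le0.08. \tag{5}$$

Let $\langle u\rangle$ be $u$ minus the nearest integer, and define
$$s_i(y)=\frac{\langle\tau w_iv_i'y-V_i\rangle}{\tau w_i}.$$
Given $y$, the $s_i$ are independent, and $s_i$ is uniform with density $\tau w_i$ on a symmetric interval containing $[-1,1]$ in its interior. In particular, $(s_1,\dots,s_n)$ is independent of $y$.

For fixed $\Omega$, the hyperplanes on which some $s_i$ vanishes cut $\mathbb R^p$ into bounded convex cells, and $\vartheta$ is constant on each cell. Inside the cells define
$$\kappa(s)=\tau\big(|s|^{-1}-1\big)_+,\qquad H=I+\sum_i\kappa(s_i)v_iv_i',\qquad \xi=H^{-1}\alpha .$$
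Since $H\succeq I$ and $\xi'H\xi=\alpha'\xi$,
$$\|\xi\|\le1,\qquad 0\le\alpha'\xi\le1,\qquad \kappa(s_i)(v_i'\xi)^2\le1. \tag{6}$$
The last inequality shows that $\xi$ becomes tangent to the walls of each cell. The next proposition, proved in Appendix A.1, shows that it nevertheless stays close to $\alpha$ and has small divergence in $y$.

**Proposition 4.2.** $E(1-\alpha'\xi)\le0.05$ *and* $E(\operatorname{div}\xi)^2\le4$.

Let $\chi$ be the projection of $\mathbb R$ onto $[-0.01,0.01]$. Within a cell, almost everywhere,
$$\operatorname{div}\{\chi(\alpha'y-\vartheta)\pi\xi\}
=\pi\Big[1\{|\alpha'y-\vartheta|<0.01\}\,\alpha'\xi+\chi(\alpha'y-\vartheta)(\operatorname{div}\xi-y'\xi)\Big].$$
Integrate over the convex polytope formed by the points of the cell with all $|s_i|\ge\varepsilon$. The field is Lipschitz there. By (6), its normal component on the boundary is at most $\kappa(\varepsilon)^{-1/2}$, and the surface area is at most that of the cell. The flux therefore tends to zero with $\varepsilon$.

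By Proposition 4.2, the right-hand side is integrable over $\mathbb R^p$ for almost every $\Omega$. Its integral over each cell is thus zero. Summing over the cells and averaging over $\Omega$ gives
$$E\big[1\{|\alpha'y-\vartheta|<0.01\}\,\alpha'\xi\big]\le0.01\,\big(E|\operatorname{div}\xi|+E|y'\xi|\big)\le0.03 .$$
Here $E|y'\xi|\le1$ because $\xi$ is a function of the $s_i$, and so is independent of $y$. Adding $E(1-\alpha'\xi)$ proves (5). ∎

We now turn to the upper bound.

**Theorem 4.3 (rates of convergence).** *There is a constant $A$, depending only on $B$, with the following property. Assume C1–C4 and either C5 or C5′, and suppose that*
$$k\ge A\log(2p),\qquad k=O(\log n),\qquad \sum_ir_i^2/w_i=o(k). \tag{7}$$
*Then, for any non-zero $a_1,\dots,a_m$ and any $\gamma\in(0,1)$,*
$$P\left\{\max_{j\le m}\frac{|a_j'(\hat\phi-\phi_0)|}{\sigma(a_j)}>C\sqrt{k\log(2m/\gamma)}\right\}\le\gamma+Ce^{-ck}+o(1).$$
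*The $o(1)$ term does not depend on $m$, $\gamma$ or the contrasts.*

In the change-plane model, take $m=1$ and let $k$ be a large multiple of $\log(2p)$. Theorems 4.1 and 4.3 then show that, for large $n$, the smallest error that can be guaranteed with probability $0.95$ lies between
$$\frac{c\,\sigma(a)}{\sqrt{\log(2p)}}\qquad\text{and}\qquad C\,\sigma(a)\sqrt{\log(2p)}. \tag{8}$$
For bounded $p$, its order is exactly $\sigma(a)$.

*Proof.* For $i\in S$ let $\zeta_i=(\tilde Y_i-x_i'\phi_0)/(8kw_i)$, and put $G=\sum_{i\in S}v_iv_i'$. Let $\mathcal F$ be generated by the sample split, the data outside $I_*$, and the set $S$. Lemma A.1 replaces the $D_i$ by variables that coincide with them with probability tending to one, and we work with those variables. The following proposition, proved in Appendix A.2, reduces Step 3 to a linear regression with small leverages.

**Proposition 4.4.** *Under the conditions of Theorem 4.3, there is an event in $\mathcal F$ of probability at least $1-Ce^{-ck}-o(1)$ on which:*

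1. *$ckI\preceq G\preceq CkI$;*
2. *given $\mathcal F$, the $\zeta_i$ are independent, with means $\mu_i$ and variances in $[c,C]$, and $E(e^{\lambda(\zeta_i-\mu_i)}\mid\mathcal F)\le e^{C\lambda^2}$ for all $\lambda$;*
3. *$\|\mu\|^2=\sum_{i\in S}\mu_i^2$ is bounded by a deterministic sequence tending to zero.*

Fix $a$, and put $\alpha=J^{-1/2}a/\sigma(a)$ and $\nu_i=\alpha'G^{-1}v_i$. Since $\Gamma=J^{1/2}GJ^{1/2}$,
$$a'(\hat\phi-\phi_0)=8k\sigma(a)\sum_{i\in S}\nu_i\zeta_i. \tag{9}$$
On the event of the proposition,
$$\frac ck\le\|\nu\|^2=\alpha'G^{-1}\alpha\le\frac Ck,\qquad 
\frac{\nu_i^2}{\|\nu\|^2}\le v_i'G^{-1}v_i\le\frac Ck. \tag{10}$$
The conditional mean of (9) is therefore at most $8k\sigma(a)\|\nu\|\|\mu\|=o\{\sqrt k\,\sigma(a)\}$ in absolute value. Its centred part is sub-Gaussian with variance proxy $Ck\sigma(a)^2$. A union bound over the contrasts completes the proof. ∎

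## 5. Weak convergence and inference

The representation (9) also gives a normal limit, so that no resampling or density estimation is needed.

**Theorem 5.1.** *Assume the conditions of Theorem 4.3, and let $k\to\infty$. For every sequence of non-zero contrasts $a=a_n$,*
$$\frac{a'(\hat\phi-\phi_0)}{(a'\hat Va)^{1/2}}\rightsquigarrow N(0,1).$$
*Moreover, $ck\sigma(a)^2\le a'\hat Va\le Ck\sigma(a)^2$ with probability tending to one.*

The interval $a'\hat\phi\pm1.96(a'\hat Va)^{1/2}$ thus has asymptotic coverage $0.95$ along every sequence of models satisfying the conditions. When $p\to\infty$, its length can have the order of the upper bound in (8). When $p$ is bounded, $k$ may diverge arbitrarily slowly.

*Proof.* Condition on $\mathcal F$, on the event of Proposition 4.4. This event now has probability tending to one. Put
$$\zeta^\circ=\zeta-\mu,\qquad \pi_i=\nu_i^2/\|\nu\|^2,\qquad s^2=\sum_i\pi_i\operatorname{var}(\zeta_i)\in[c,C].$$
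By (10) and the Berry–Esseen theorem, $\nu'\zeta^\circ/(s\|\nu\|)$ is within Kolmogorov distance $C/\sqrt k$ of $N(0,1)$. Also $|\nu'\mu|/(s\|\nu\|)\le C\|\mu\|\to0$.

It remains to treat the variance estimator. Let $\Pi$ be the projection matrix with entries $v_i'G^{-1}v_j$, and let $\hat\zeta=(I-\Pi)\zeta$. Then
$$a'\hat Va=64k^2\sigma(a)^2\|\nu\|^2\sum_i\pi_i\hat\zeta_i^2,\qquad 
\hat\zeta=\zeta^\circ+(I-\Pi)\mu-\Pi\zeta^\circ .$$
The sum $\sum_i\pi_i(\zeta_i^\circ)^2$ has mean $s^2$ and variance at most $C\max_i\pi_i\le C/k$. The other two terms satisfy
$$\sum_i\pi_i\{(I-\Pi)\mu\}_i^2\le\|\mu\|^2,\qquad 
E\sum_i\pi_i(\Pi\zeta^\circ)_i^2\le C\max_i\Pi_{ii}\le C/k.$$
By the triangle inequality in $L^2(\pi)$, $\sum_i\pi_i\hat\zeta_i^2-s^2\to0$ in probability. Both assertions now follow from (9) and (10). ∎

## 6. Examples

**Example 6.1 (balanced designs).** Let $X$ be the design matrix. Suppose that its ordinary leverages are within a fixed factor $L$ of $p/n$. Then $\Lambda$ moves the constant vector $p/n$ by at most $\frac12\log L$, so Lemma 2.1 shows that every $w_i$ is within a factor $L$ of $p/n$. Hence
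$$\sigma(a)^2\asymp\frac pn\,a'(X'X)^{-1}a .$$
The relevant scale is $\sqrt{p/n}$ times the least squares standard error in a linear model with the same design and unit error variance. If $X'X\asymp nI$, each coefficient has $\sigma(a)\asymp\sqrt p/n$. For fixed $p$ this is the $n$-rate.

**Example 6.2 (one threshold per stratum).** For $p$ strata of sizes $n_1,\dots,n_p$, we have $J=\operatorname{diag}(n_j^2)$, whereas $X'X=\operatorname{diag}(n_j)$.

Now take equal sizes $N=n/p$ and uniform $U$. The average threshold has $\sigma(a)=\sqrt p/n$. With Gaussian errors, the summed squared Hellinger distances between two planes differing by $y$ have order $\sum_i|x_i'y|$. A two-point argument therefore gives only
$$\sup\Big\{a'y:\sum_i|x_i'y|\le1\Big\}=1/n .$$

Theorem 4.3 with $m=p$ bounds the largest error among the thresholds by $C\log(p)/N$. This order cannot be improved as $p\to\infty$. Give each threshold independently the value $0$ or $s=\log(p)/(4N)$, with equal probabilities. A stratum has no $U_i$ in $(0,s]$ with probability $(1-s)^N\ge p^{-1/2}$, and its data then say nothing about which value was chosen. The number of such strata diverges. So every estimator misses some threshold by at least $s/2$ with probability tending to one.

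**Example 6.3 (the logarithm in Theorem 4.1 is needed).** Take $m$ pairs of strata, each stratum of size $N$, with thresholds $\phi_j+\theta$ and $\phi_j-\theta$. Then $p=m+1$, all leverages are equal, and the contrast $\theta$ has $\sigma(a)\asymp1/(N\sqrt m)$.

Let $U$ be uniform on $[-1/2,1/2]$ and let $\epsilon_i=0$. In pair $j$, let $R_j$ be the first $U_i$ above the threshold in the first stratum, and let $L_j$ be the last $U_i$ below the threshold in the second. The law of $N(R_j-L_j-2\theta)$ is within $O(1/N)$ in total variation of the Gamma$(2)$ law.

The location of a Gamma$(2)$ sample of size $m$ can be estimated with error $O_P\{(m\log m)^{-1/2}\}$ (Woodroofe, 1972). If $m\to\infty$ and $m/N\to0$, then $\theta$ can therefore be estimated with error $O_P\{\sigma(a)/\sqrt{\log p}\}$.

**Example 6.4 (curved boundaries).** Let $g_i=g(t_i)$, where the $t_i$ form a regular grid in $[0,1]^m$ and $g$ is Hölder of order $s$. Fix an interior point $t_0$ and put $b=n^{-1/(s+m)}$. Keep the $N\asymp nb^m$ observations in a cube of side $b$ about $t_0$, and let $x_i$ list the monomials in $(t_i-t_0)/b$ of degree less than $s$. Assume C1–C4 on this subsample, with $d$ and $h$ fixed.

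Here $p$ is fixed, $w_i\asymp1/N$ and $r_i=O(b^s)$, so $\sum_ir_i^2/w_i=O(1)$. Theorem 5.1 gives an asymptotically exact interval for $g(t_0)$ of length $O_P(\sqrt k\,n^{-s/(s+m)})$. This is the minimax rate for boundary estimation (Korostelev and Tsybakov, 1993), apart from a factor that may diverge arbitrarily slowly.

## 7. Discussion

The matrix $J$ depends only on the design and is cheap to compute. It can be used as the Fisher information is used in regular models, to compare designs and to see in advance which contrasts will be estimated well.

Some questions remain. Examples 6.2 and 6.3 show that neither theorem of Section 4 can lose its logarithm as stated. We do not know whether a single contrast can always be estimated with error $O_P\{\sigma(a)\}$, or whether noise removes the logarithm from the lower bound. We also do not know whether the exponent $2/3$ implied by C5 is necessary.

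Our conditions on the error tails, the jump and the density of $U$ are stronger than those of Kang et al. (2022), and a diminishing jump is not covered. The constants in Section 3 were chosen for the proofs, and we have not studied finite-sample tuning.

## Appendix A. Proofs of Section 4

### A.1. Proof of Proposition 4.2

Write $\kappa_i=\kappa(s_i)$. Let $\varepsilon=(2p)^{-2}$, let $\tilde\kappa_i=\kappa_i1\{|s_i|>\varepsilon\}$, and let $\mathcal E$ be the event that $\tilde\kappa_i=\kappa_i$ for all $i$. Since $s_i$ has density $\tau w_i$,
$$P(\mathcal E^c)\le2\varepsilon\tau p=\frac{\tau}{2p},\qquad 
E\tilde\kappa_i\le2\tau^2w_i\log\frac1\varepsilon=\frac{w_i}{100}. \tag{11}$$
Using $H^{-1}\succeq2I-H$ on $\mathcal E$, and then (2),
$$E(1-\alpha'\xi)\le P(\mathcal E^c)+\sum_i(\alpha'v_i)^2E\tilde\kappa_i\le\frac\tau2+\frac1{100}\le0.05 .$$

For the divergence, note that $\nabla s_i=v_i$ wherever $|s_i|\le1$. Writing $\dot\kappa$ for the derivative of $\kappa$,
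$$\operatorname{div}\xi=-\sum_i\dot\kappa(s_i)\,(v_i'H^{-1}v_i)\,(v_i'\xi).$$
The matrix $H$ depends only on the $|s_i|$, the function $\dot\kappa$ is odd, and the signs of the $s_i$ are independent and symmetric given the $|s_i|$. The cross terms in the second moment therefore vanish.

Let $H_i$ be $H$ with the $i$th term removed, and put
$$\xi_i=H_i^{-1}\alpha,\qquad \ell_i=v_i'H_i^{-1}v_i\in(0,1],\qquad Q_i=(v_i'\xi_i)^2/\ell_i .$$
The Cauchy–Schwarz inequality gives $Q_i\le\alpha'H_i^{-1}\alpha\le1$. By the Sherman–Morrison formula, for $|s_i|<1$ the square of the $i$th term of the divergence equals
$$\frac{\tau^2s_i^{-4}\ell_i^2(v_i'\xi_i)^2}{(1+\kappa_i\ell_i)^4}
=\frac{\tau^2\ell_i^2(v_i'\xi_i)^2}{\{\tau\ell_i+(1-\tau\ell_i)|s_i|\}^4}.$$
The term vanishes for $|s_i|>1$. Its expectation over $s_i$ is thus at most $2w_iQ_i/\{3(1-\tau\ell_i)\}\le w_iQ_i$. Hence
$$E(\operatorname{div}\xi)^2\le\sum_iw_iEQ_i. \tag{12}$$

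Replacing every $\kappa_j$ by $\tilde\kappa_j$ changes the right-hand side of (12) by at most $pP(\mathcal E^c)\le\tau/2$. Make this replacement in all the definitions, drop the tildes, and call the resulting sum $Q$. It is finite, and it suffices to show that $Q\le3$.

The $\kappa_j$ are independent, and each vanishes with probability at least $1-2\tau\ge1/2$. Hence every non-negative function $F$ of them satisfies
$$E\big(F|_{\kappa_j=0}\big)\le2EF. \tag{13}$$
Since $1/\ell_i\le v_i'H_iv_i=1+\sum_{j\ne i}\kappa_j(v_i'v_j)^2$,
$$Q\le\sum_iw_iE(v_i'\xi_i)^2+\sum_{i\ne j}w_i(v_i'v_j)^2E\{\kappa_j(v_i'\xi_i)^2\}. \tag{14}$$
By (13) and (2), the first sum is at most $2\sum_iw_iE(v_i'\xi)^2=2E\|\xi\|^2\le2$.

For the second sum, let $H_{ij}$ omit both terms $i$ and $j$. Put $\xi_{ij}=H_{ij}^{-1}\alpha$ and $\ell=v_j'H_{ij}^{-1}v_j$. Then
$$v_i'\xi_i=v_i'\xi_{ij}-\frac{\kappa_j}{1+\kappa_j\ell}\,(v_i'H_{ij}^{-1}v_j)(v_j'\xi_{ij}).$$
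The fraction is at most $1/\ell$, and $(v_i'H_{ij}^{-1}v_j)^2\le\ell$. Therefore
$$(v_i'\xi_i)^2\le2(v_i'\xi_{ij})^2+2(v_j'\xi_{ij})^2/\ell\le2Q_i|_{\kappa_j=0}+2Q_j|_{\kappa_i=0}.$$
The right-hand side does not depend on $\kappa_j$. By (11) and (13),
$$E\{\kappa_j(v_i'\xi_i)^2\}\le0.04\,w_j(EQ_i+EQ_j).$$
Insert this in (14) and use $\sum_jw_j(v_i'v_j)^2=1$. The result is $Q\le2+0.08\,Q$, so $Q\le3$. ∎

### A.2. Proof of Proposition 4.4

We use the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) in the following form. Let $M$ be a sum of independent positive semidefinite $m\times m$ matrices, each of norm at most $R$, with $\mu_1I\preceq EM\preceq\mu_2I$. Then
$$P(M\not\succeq\mu_1I/2)\le me^{-\mu_1/(8R)},\qquad P(M\not\preceq2\mu_2I)\le me^{-\mu_2/(3R)}.$$
We call a quantity *small* if it is at most $Ce^{-ck}+o(1)$. The constants $c$ and $C$ below do not depend on $A$. Since $p\le e^{k/A}$, any term $kpe^{-ck}$ is small once $A$ is large enough.

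**Lemma A.1.** *With probability tending to one, for all $i\notin I_0$,*
$$D_i=1\{U_i\le g_i\}+b_i+\omega_i\epsilon_i. \tag{15}$$
*Here $b_i$ and $\omega_i$ are functions of $(U_i,Z_i,\tilde\beta,\tilde\delta)$ that always satisfy $|b_i|\le\bar b=C(d\log n/n)^{1/2}$ and $|\omega_i|\le2B$.*

*Proof.* By C2, every observation used in Step 1 belongs to the regime assigned to it. By C4 and the Chernoff inequality, both Gram matrices are $\succeq nI/(8B)$ with probability at least $1-2de^{-cn/d}\to1$.

On that event, given the split and all $(U_j,Z_j)$, the variables $Z_i'(\tilde\beta-\beta_0)$ and $Z_i'(\tilde\delta-\delta_0)$ are sub-Gaussian with variance proxy $Cd/n$. With probability tending to one, all of them are at most $C(d\log n/n)^{1/2}=o(1)$ in absolute value.

When these two bounds hold for index $i$, C1 gives $|(\tilde\beta-\tilde\delta)'Z_i|\ge1/(2B)$ for large $n$, and substituting (1) into $D_i$ gives (15). When they fail, set $b_i=\omega_i=0$. ∎

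From now on $D_i$ denotes the right-hand side of (15). Let $\mathcal G$ be the event that, for every $t\in\{1,\dots,T,*\}$,
$$\frac1{q_t}\sum_{i\in I_t}w_iv_iv_i'\preceq2I,\qquad 
\frac1{q_t}\sum_{i\in I_t}f_i(0)w_iv_iv_i'\succeq\frac I{2B}. \tag{16}$$
By (2), C3, (3) and the Chernoff inequality,
$$P(\mathcal G^c)\le2(T+1)p\exp\{-c/(T^2\max_iw_i)\}\to0 .$$

The next lemma splits the error after Step 2 into two parts. One has light tails in each direction, and the other is small in norm.

**Lemma A.2.** *We can write $J^{1/2}(\phi^{(0)}-\phi_0)=z+u$, where $P(\|u\|>k/2)$ is small and $P(\mathcal G,\ |v_i'z|>k/2)\le2e^{-ck}$ for every $i$.*

*Proof.* Condition on a split in $\mathcal G$ and on the data in $I_0$. Let $E_t$ denote expectation over the data in $I_t$, given the earlier updates. Put
$$\gamma_i=x_i'\phi_0,\qquad e_t=J^{1/2}(\phi^{(t)}-\phi_0),\qquad \psi_{it}=\psi_i(\gamma_i+w_iv_i'e_t,K_t).$$
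Then (4) reads $e_{t-1}=e_t+(\eta/q_t)\sum_{i\in I_t}v_i\psi_{it}$.

*The mean of an update.* Extend $f_i$ by the value one outside $[-h,h]$, and let $F_i(s)=\int_{\gamma_i}^{\gamma_i+s}f_i(u)\,du$. If $D_i$ were $1\{U_i\le\gamma_i\}$ and $K$ were infinite, the mean of $\psi_i(\gamma_i+s,K)$ would be $-F_i(s)$. The band removes an interval of length at most $(|s|-Kw_i)_+$ from this integral, and it has probability at most $2BKw_i$. By (15),
$$|E_t\psi_{it}+F_i(w_iv_i'e_t)|\le B\big\{w_i(|v_i'e_t|-K_t)_++|r_i|+2K_tw_i\bar b\big\}. \tag{17}$$
On $[-h,h]$, $f_i$ is Lipschitz with constant $B^2/h$. Treating $|s|\le h/2$ and $|s|>h/2$ separately gives
$$|F_i(s)-f_i(\gamma_i)s|\le Cs^2/h\qquad\text{for all }s. \tag{18}$$
Under C5′ the left-hand side of (18) is zero, and every remainder term below that contains a negative power of $h$ is absent.

The extended $f_i$ takes values in $[e^{-B}f_i(0)/B,\ B]$. By (16), any numbers $\lambda_i$ in these intervals satisfy
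$$\Big\|I-\frac\eta{q_t}\sum_{i\in I_t}\lambda_iw_iv_iv_i'\Big\|\le\rho. \tag{19}$$

*The noise.* Let $A_t$ be the matrix in (19) with $\lambda_i=f_i(\gamma_i)$. It is non-random under our conditioning. Define
$$N_t=\frac\eta{q_t}\sum_{i\in I_t}v_i(\psi_{it}-E_t\psi_{it}),\qquad z_T=0,\qquad z_{t-1}=A_tz_t+N_t .$$
The random part $X$ of $\psi_{it}$ vanishes outside the band, so C1 gives $E_t(X^2e^{|X|})\le CK_tw_i$. It follows that $\log E_te^{\lambda(X-E_tX)}\le C\lambda^2K_tw_i$ for $|\lambda|\le1$. By independence and (16),
$$\log E_te^{y'N_t}\le C\|y\|^2K_t/q_t\qquad\text{whenever }\|y\|\le q_t .$$

Now $z_t=\sum_{j=1}^{T-t}A_{t+1}\cdots A_{t+j-1}N_{t+j}$, and the $j$th matrix product has norm at most $\rho^{j-1}$. Also $K_{t+j}=K_t\rho^{-j/2}$ and $1/q_{t+j}\le4j^2(t+1)^2$. Successive conditioning therefore gives
$$\log Ee^{\lambda v_i'z_t}\le C\lambda^2K_t(t+1)^2\qquad\text{for }|\lambda|\le c/(t+1)^2 .$$
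Note that $K_t\ge ck(t+1)^3$. Taking $\pm\lambda$ to be a small multiple of $(t+1)^{-2}$ yields
$$P(|v_i'z_t|>K_t/2)\le2e^{-ck(t+1)},\qquad 
E(|v_i'z_t|-K_t/2)_+^2\le CK_t^2e^{-ck(t+1)}. \tag{20}$$
Taking $\pm\lambda$ to be a small multiple of $K_t^{-1/2}(t+1)^{-1}$ yields
$$E(v_i'z_t)^4\le CK_t^2(t+1)^4. \tag{21}$$

*The remainder.* Let $u_t=e_t-z_t$. Subtracting the two recursions,
$$u_{t-1}=u_t-\frac\eta{q_t}\sum_{i\in I_t}v_i\{F_i(w_iv_i'e_t)-F_i(w_iv_i'z_t)\}+\frac\eta{q_t}\sum_{i\in I_t}v_iR_{it}, \tag{22}$$
where
$$R_{it}=\{E_t\psi_{it}+F_i(w_iv_i'e_t)\}-\{F_i(w_iv_i'z_t)-f_i(\gamma_i)w_iv_i'z_t\}.$$
The difference of values of $F_i$ in (22) equals $\lambda_iw_iv_i'u_t$, where $\lambda_i$ is an average of $f_i$. By (19), the first two terms of (22) together have norm at most $\rho\|u_t\|$.

If $\|u_t\|\le K_t/2$, then (17) and (18) give $|R_{it}|\le\bar R_{it}$, where
$$\bar R_{it}=C\big\{w_i(|v_i'z_t|-K_t/2)_++|r_i|+K_tw_i\bar b+w_i^2(v_i'z_t)^2/h\big\}.$$
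In that case, by Cauchy–Schwarz and (16),
$$\|u_{t-1}\|\le\rho K_t/2+\Delta_t,\qquad \Delta_t^2=\frac1{q_t}\sum_{i\in I_t}\frac{\bar R_{it}^2}{w_i}. \tag{23}$$

Apply (20) and (21), and then average over the split. This gives
$$\frac{E(\Delta_t^2;\mathcal G)}{K_t^2}\le C\Big\{pe^{-ck(t+1)}+\frac1{K_t^2}\sum_i\frac{r_i^2}{w_i}+p\bar b^2+\frac{(t+1)^4}{h^2}\sum_iw_i^3\Big\}.$$
By (7) and C5 or C5′, the sum of these bounds over $t\le T$ is small. Markov's inequality shows that, outside an event of small probability, $\mathcal G$ holds and $\Delta_t\le(\sqrt\rho-\rho)K_t/2$ for every $t$.

Finally, (2) gives $u_T=-J^{1/2}\phi_0=-\sum_iv_i\gamma_i$, so $\|u_T\|\le n/2\le K_T/2$. Induction with (23) now gives $\|u_t\|\le K_t/2$ for all $t$. Take $u=u_0$ and $z=z_0$, and use (20) with $t=0$. ∎

*Proof of Proposition 4.4.* Call $i$ *regular* if $|m_i-g_i|\le2kw_i$, and let $W$ be the sum of the $w_i$ over the irregular indices. When $\|u\|\le k/2$, an irregular index has $|v_i'z|>k/2$ or $|r_i|>kw_i$. By Lemma A.2,
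$$E(kW;\ \mathcal G,\ \|u\|\le k/2)\le2kpe^{-ck}+\frac1k\sum_i\frac{r_i^2}{w_i},$$
which is small.

Given the split and the data outside $I_*$, the events $\{i\in S\}$ are independent, with probabilities at most $8Bkw_i$. Hence, outside an event of small probability, $\mathcal G$ holds, $W\le1/(16B^2)$, and $S$ contains only regular indices.

For large $n$, the band of a regular index lies in $[-h,h]$, by (3) and (7). A regular $i\in I_*$ therefore enters $S$ with probability at least $8kw_ie^{-B}f_i(0)$. By (16) and the bound on $W$,
$$\sum_{i\in I_*,\ i\text{ regular}}f_i(0)w_iv_iv_i'\succeq\Big(\frac1{8B}-BW\Big)I\succeq\frac I{16B}.$$
Apply the Chernoff inequality to the sum of $v_iv_i'$ over the regular members of $S$. Its mean lies between $ckI$ and $CkI$. This proves part 1, with additional failure probability at most $2pe^{-ck}$.

Given $\mathcal F$, the observations in $S$ are independent, each conditioned to lie in its band. Across a band, $f_i$ varies by a factor of at most $e^{8Bkw_i/h}$. For regular $i\in S$, therefore,
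$$P(U_i\le g_i\mid\mathcal F)=\frac12+\frac{g_i-m_i}{8kw_i}+O(kw_i/h). \tag{24}$$
This probability lies in $[1/5,4/5]$ for large $n$.

Now $\zeta_i=D_i-\frac12+(m_i-\gamma_i)/(8kw_i)$. By (15) and C1, its centred version is sub-Gaussian with variance proxy $C$. Its variance is at least that of $1\{U_i\le g_i\}+b_i$, which is at least $(2/5-\bar b)^2$. This proves part 2.

Finally, (15) and (24) give
$$|\mu_i|\le C\{\bar b+kw_i/h+|r_i|/(kw_i)\}.$$
Since $i$ enters $S$ with probability at most $8Bkw_i$, the expected sum of $\mu_i^2$ over the regular members of $S$ is at most
$$C\Big\{kp\bar b^2+\frac{k^3}{h^2}\sum_iw_i^3+\frac1k\sum_i\frac{r_i^2}{w_i}\Big\}=o(1).$$
Markov's inequality gives part 3. ∎
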